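\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pd}{\partial}
\begin{document}
\begin{center}
\large\bf Comment on the ``missing'' states of three anyons:\\
the linearly interpolated energies are never attained
\end{center}
\begin{center}
(Claude. Autonomous unpublished manuscript)
\end{center}
\begin{abstract}
No ``missing'' level of three anyons in a harmonic potential takes, at any
intermediate value of the statistics parameter, the energy given by linear
interpolation between its bosonic and fermionic limits. Every such level is
therefore confined to a triangle on one side of the interpolating line.
\end{abstract}

The three-anyon states found by Wu \cite{Wu}, and those later built from them
(see \cite{Sen,Traj}), have energies linear in the statistics parameter
$\alpha$, with slope $\pm3$. Knowledge of the other, ``missing'' states comes
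from numerical work \cite{SVZ,MLBB,MMOR,MMO}, lately extended to ground states
of more particles \cite{PTS}, from perturbation theory \cite{KM,CHA}, from a
supersymmetry relating $\alpha$ to $1-\alpha$ \cite{Sen}, and from the counting
of states \cite{M93}. In the resulting picture the missing levels are curved,
and each changes by $\pm1$ between bosons and fermions.

Rim \cite{R95,R96} proposed wave functions for which the slope is exactly
$\pm1$. Mashkevich \cite{M97} showed that they are not anyonic, being branched
where one particle sits midway between the other two. This disposes of the
proposed functions, but not of their energies. Nor would it suffice to know that
a level is curved, since a curve may cross its chord. Here the energies
themselves are excluded, for all levels and all $0<\alpha<1$.

Use oscillator units, drop the centre of mass, and put
\[
z=\frac{z_1-z_2}{\sqrt2},\qquad w=\frac{z_1+z_2-2z_3}{\sqrt6},\qquad
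r^2=|z|^2+|w|^2 .
\]
Two particles coincide where $\Delta=z(z^2-3w^2)$ vanishes. Permutations are
generated by $z\to-z$ and the real rotation of $(z,w)$ through $120^\circ$. A
counterclockwise interchange multiplies the wave function by $e^{i\pi\alpha}$.
We impose the usual condition of finite kinetic energy (the Friedrichs
extension). Separation of $r$ \cite{MMOR} gives a basis of eigenstates
$F\,L_k^{(\mu+1)}(r^2)\,e^{-r^2/2}$, $k=0,1,\dots$, with energy and angular
momentum
\begin{equation}\label{EL}
E=2+\mu+2k,\qquad \mu=p+q\ge0,\qquad L=p-q=l+3\alpha,\quad l\in\Z .
\end{equation}
Here $F$ is an anyonic solution of
$(\pd_z\pd_{\bar z}+\pd_w\pd_{\bar w})F=0$, of degree $p$ in $(z,w)$ and $q$ in
$(\bar z,\bar w)$, with finite energy on the sphere $r=1$. Call the space of
these functions $W(p,q)$. States with $k=0$ are \emph{bottom} states. The
\emph{linear} states are the known ones, listed in (\ref{lin}) below, and the
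\emph{missing} states span their orthogonal complement. We prove the following
for $0<\alpha<1$.

\medskip\noindent
(A) {\it No missing state with $L=l+3\alpha$ has $E\in l\pm\alpha+2\Z$. If
$\alpha\ne\frac12$, no eigenstate with this $L$ has such an energy.}

\smallskip\noindent
(B) {\it Among the bottom states with a given $L$, every missing level is
non-degenerate: it meets neither another missing level nor a linear one.}

\smallskip\noindent
(C) {\it The missing bottom levels form branches $E(\alpha)$, analytic on $(0,1)$
and continuous on $[0,1]$. Each has $E(1)-E(0)=\pm1$, lies strictly on one side
of its chord, and obeys throughout $(0,1)$ one of the two bounds}
\begin{equation}\label{tri}
|E(\alpha)-E(0)|<\alpha,\qquad\quad |E(\alpha)-E(1)|<1-\alpha .
\end{equation}

\noindent
We first prove (B). Non-degeneracy then forces a recurrence on the partial waves
of $F$, and this recurrence has no admissible solution at the energies in (A).
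Statement (C) follows by continuity.

\medskip
The natural parameters are
\begin{equation}\label{ab}
a=p+1-\alpha,\qquad b=q-1+\alpha,\qquad \delta=a-b=l+2+\alpha\notin\Z .
\end{equation}
By (\ref{EL}), $E+l+\alpha=2(a+k)$ and $E-l-\alpha=2(b+k+2)$. The energies in (A)
are thus those for which $a$ or $b$ is an integer.

In the region $0<|z|<\sqrt3|w|$, which contains no collision, expand $F$ in a
Fourier series in $\arg z$. Write the angular momentum of the pair as
$m=n-1+\alpha$. For each integer $n$ the two harmonic functions of degrees
$(p,q)$ are, with $\xi=|z/w|^2$,
\begin{align*}
\phi_n&=z^m w^{p-m}\bar w^{q}\;{}_2F_1(m-p,-q;1+m;-\xi),\\
\chi_n&=\bar z^{-m}w^p\bar w^{q+m}\;{}_2F_1(-p,-q-m;1-m;-\xi).
\end{align*}
Call $\phi_n$ \emph{regular} if $m>0$, and $\chi_n$ regular if $m<0$. The other
waves are unbounded and have infinite energy. The interchange condition makes
$n$ odd, so
\begin{equation}\label{exp}
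F=F^++F^-,\qquad F^+=\sum_{n=1,3,\dots}f_n\phi_n,\qquad
F^-=\sum_{n=-1,-3,\dots}f_n\chi_n .
\end{equation}
By Pfaff's transformation, the hypergeometric factor of $\phi_n$ equals
\[
(1+\xi)^q\,{}_2F_1\bigl(p+1,-q;1+m;\xi/(1+\xi)\bigr),
\]
and so tends to $(1+\xi)^q$ as $n\to+\infty$, locally uniformly. That of $\chi_n$
likewise tends to $(1+\xi)^p$ as $n\to-\infty$. The Fourier coefficients of $F$
are bounded at each fixed $0<\xi<3$, whence
\begin{equation}\label{decay}
\limsup_{|n|\to\infty}|f_n|^{1/|n|}\le 1/\sqrt3 .
\end{equation}
The same estimate shows that any solution containing only regular waves is
$O(|z|^\epsilon)$, with gradient $O(|z|^{\epsilon-1})$, for some $\epsilon>0$.
Finite energy is therefore equivalent to regularity, and also to mere
boundedness of $F$ on the sphere.

Four vector fields tangent to the sphere commute with the Laplacian:
\[
A=z\pd_w-\bar w\pd_{\bar z},\quad B=w\pd_z-\bar z\pd_{\bar w},\quad
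R=w\pd_{\bar z}-z\pd_{\bar w},\quad S=\bar z\pd_w-\bar w\pd_z .
\]
The first two preserve $(p,q)$. The last two are Sen's supersymmetry operators
\cite{Sen}. They change the degrees to $(p+1,q-1)$ and $(p-1,q+1)$, respectively,
and are odd under transpositions. Comparing lowest powers of $|z|$, one finds
\begin{equation}\label{act}
\begin{aligned}
A\phi_n&=\frac{(a-n)(b+n+1)}{m+1}\,\phi_{n+1},& B\phi_n&=m\,\phi_{n-1},\\
B\chi_n&=\frac{(a-n+1)(b+n)}{m-1}\,\chi_{n-1},& A\chi_n&=m\,\chi_{n+1},\\
R\phi_n&=-\frac{q(p+1)}{m+1}\,\phi_{n+1},& S\phi_n&=-m\,\phi_{n-1},\\
S\chi_n&=-\frac{p(q+1)}{m-1}\,\chi_{n-1},& R\chi_n&=-m\,\chi_{n+1},
\end{aligned}
\end{equation}
with the shifted degrees understood in the last two lines. Thus $SR=q(p+1)$ and
$RS=p(q+1)$. On the sphere $R$ and $S$ are formally adjoint, and a regular
solution $G$ produces no boundary terms. Hence $\|RG\|^2=q(p+1)\|G\|^2$ and
$\|SG\|^2=p(q+1)\|G\|^2$. Since $p+q\ge0$, {\it both degrees of a nonzero regular
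solution are nonnegative}.

\medskip
The linear states are exactly those with $F^-=0$ or $F^+=0$. Indeed, let $F\neq0$
and $F^-=0$. All the $R^jF$ are regular, so they vanish for $j>q$. The formula
for $SR$, applied to the last nonzero one, shows that $q$ is an integer and that
this last one is $R^qF$. It is annihilated by $R$ and by
$\bar z\pd_{\bar z}+\bar w\pd_{\bar w}$, so it is holomorphic. Its quotient by
$\Delta^{\alpha+q}$ is single-valued, symmetric, homogeneous and bounded near the
collisions, and is therefore a polynomial. The case $F^+=0$ is the same with $S$
for $R$. One obtains
\begin{equation}\label{lin}
\begin{aligned}
F&=S^q(\Delta^{\alpha+q}P), & \deg P&=l-q, & \mu&=2q+l+3\alpha,\quad\text{or}\\
F&=R^p(\bar\Delta^{2-\alpha+p}\bar P), & \deg P&=-l-6-p, & \mu&=2p-l-3\alpha,
\end{aligned}
\end{equation}
with $P(z,w)$ a permutation-invariant homogeneous polynomial. Conversely, by
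(\ref{act}) these functions are regular, and nonzero if $P\ne0$. They are the
known solutions \cite{Traj}. For each $l$ they are finite in number, with
multiplicities independent of $\alpha$.

A space $W(p,q)$ that contains a linear state contains nothing else. Suppose it
contains one of the first kind, so that $q\in\Z$ and $q\le l$, and take any
$F\in W(p,q)$. The operator $R^{q+1}$ kills the $\phi_n$ and is injective on the
$\chi_n$. Also $SR^{q+1}F=0$. The function
\[
\bar\Delta^{\alpha+q-1}\,r^{-2\mu-2}\,R^{q+1}F
\]
is thus annihilated by $S$ and by $z\pd_z+w\pd_w$, so it is antiholomorphic. It
is single-valued and bounded near the collisions, and its degree is $q-l-5<0$.
It must vanish, and so $F^-=0$. For the second kind one uses
$\Delta^{p+1-\alpha}r^{-2\mu-2}S^{p+1}F$, which is holomorphic of degree
$p+l+1<0$.

Let now $W(p,q)$ contain no linear state, and let $F$ be a nonzero element of
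it. Then $F^\pm\ne0$. By (\ref{act}), $RF$ is regular and nonzero, so $q\ge1$.
Together with $p\ge0$ this gives
\begin{equation}\label{pos}
a>0,\qquad b>0 .
\end{equation}
Let $n_+$ be the lowest index present in $F^+$, and $n_-$ the highest in $F^-$.
We claim that $n_\pm=\pm1$. Suppose instead that the even number $s=n_+-n_-$ is
at least 4.

Put $J=[A,B]$ and $X=A+B$. On a wave of index $n$ one has $J=2n-\delta$. A real
rotation of $(z,w)$ leaves $A-B$ fixed and rotates the pair $(J,X)$ through twice
the angle. Cyclic permutations therefore take $J_1=J$ and $X_1=X$ into
\[
J_{2,3}=-\tfrac12J\pm\tfrac{\sqrt3}2X,\qquad
X_{2,3}=-\tfrac12X\mp\tfrac{\sqrt3}2J .
\]
Let $G$ be either of the two (possibly irregular) solutions
\[
(A-B)^sF,\qquad (A-B)^{s-3}(X_1^3+X_2^3+X_3^3)F .
\]
The current $\bar F\nabla G-G\nabla\bar F$ on the sphere is single-valued,
conserved and cyclically symmetric. Its fluxes through tubes around the three
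collision circles are equal and add up to zero, so each vanishes. If $G^\phi_n$
and $G^\chi_n$ are the coefficients of $G$, the flux around $z=0$ is a nonzero
constant times
\[
\sum_{n\ge n_+}m\bar f_nG^\chi_n-\sum_{n\le n_-}m\bar f_nG^\phi_n .
\]
Our operators shift $n$ by at most $s$, so only the terms $n=n_\pm$ survive. The
parts that shift $n$ by $\pm s$ are $A^s+B^s$ for the first operator and
$\frac34(A^s-B^s)$ for the second. The contributions of $A^s$ and $B^s$ must then
vanish separately. But by (\ref{act}) the former is a nonzero multiple of
$\bar f_{n_+}f_{n_-}$. This contradiction shows that
\begin{equation}\label{lead}
f_1\ne0,\qquad f_{-1}\ne0
\end{equation}
for every nonzero $F\in W(p,q)$. The linear map $F\mapsto f_1$ is thus injective,
so $\dim W(p,q)=1$, and (B) is proved.

\medskip
To obtain the recurrence, we apply to $F$ a combination of symmetries of the
Laplacian that preserves regularity. This way of finding further equations for
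branched solutions goes back to holonomic field theory \cite{SMJ,PBT}, and
tridiagonal operators that respect a cutoff are familiar from band-limiting
problems \cite{Per}. The operators $N_i=(J_i+\delta)/2$ are the three pair angular
momenta shifted by $1-\alpha$. Set
\[
K=\delta+\tfrac83\sum N_iN_jN_k ,
\]
summed over the six orderings of $1,2,3$. With $N=N_1$, one has
$4N_{2,3}=3\delta-2N\pm\sqrt3X$ and $[[N,X],X]=2J$, so that
\begin{equation}\label{K}
K=N(3\delta-2N)^2-3XNX-4N+3\delta .
\end{equation}
On a wave of index $n$, the part of $K$ that changes the index is
$-3(n+1)A^2-3(n-1)B^2$. It takes neither $\phi_1$ to $\phi_{-1}$ nor $\chi_{-1}$
to $\chi_1$. Since $K$ also commutes with permutations, $KF\in W(p,q)$, and (B)
gives $KF=\kappa F$.

Normalize $f_1=1$. The function $\overline{F(\bar z,\bar w)}$ lies in $W(p,q)$ and
has coefficients $\bar f_n$. It therefore equals $F$, and the $f_n$ and $\kappa$
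are real. Define
\[
c_n=\frac{\Gamma(1+m)}{\Gamma(b+n+1)}f_n\quad(n>0),\qquad
c_n=\frac{\Gamma(1-m)}{\Gamma(a-n+1)}f_n\quad(n<0).
\]
These still obey (\ref{decay}) and (\ref{lead}). By (\ref{act}) and (\ref{K}), for
all odd $n$,
\begin{equation}\label{rec}
(d_n-\kappa)\,c_n=U_nc_{n+2}+V_nc_{n-2},
\end{equation}
where
\begin{align*}
U_n&=3(n+1)(b+n+1)(b+n+2),\\
V_n&=3(n-1)(a-n+1)(a-n+2),\\
d_n&=n\,[\,10n^2-18\delta n+9\delta^2-6ab-3(a+b)+2\,].
\end{align*}
As $U_{-1}=V_1=0$, the halves $n>0$ and $n<0$ are linked only by the value of
$\kappa$.

\medskip
We now show that (\ref{decay}), (\ref{pos}), (\ref{lead}) and (\ref{rec}) are
incompatible if one of $a,b$ is an integer and the other is not. These conditions
are unchanged by $(a,b,n,\kappa)\to(b,a,-n,-\kappa)$, so we may assume that $b$ is
a positive integer and $a\notin\Z$. Let $\nu$ be the odd one of the numbers $b+1$,
$b+2$. Then $U_{-\nu}=0$, and there are two cases.

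{\it Suppose first that $c_{-\nu}=0$.} Then (\ref{rec}) gives $c_n=0$ for all
$n\le-\nu$. Consider
\[
f(t)=\sum_{n\ge1}c_nt^{b+n},\qquad g(t)=\sum_{-b\le n\le-1}c_nt^{b+n}.
\]
The function $f$ is holomorphic for $|t|<\sqrt3$, and $g$ is a polynomial. Let $K$
act on holomorphic functions of degree $a+b$, with the same number $\delta$. On
$z^{b+n}w^{a-n}$, the operator $A$ raises $n$ with the factor $a-n$, and $B$ lowers
it with the factor $b+n$. Hence (\ref{rec}) says that $w^{a+b}f(z/w)$ and
$w^{a+b}g(z/w)$ both satisfy $K\Phi=\kappa\Phi$. In the variable $t=z/w$ this is a
linear differential equation of third order, with leading coefficient
$-t(3t^2-1)(t^2-3)$.

Rotations through $\pm60^\circ$ permute the $J_i$ and so preserve $K$. Applied to
$g$, they give two more solutions,
\[
g_\pm(t)=\sum_{-b\le n\le-1}c_n\,(t\pm\sqrt3)^{b+n}(1\mp\sqrt3\,t)^{a-n}.
\]
The four solutions $f,g,g_+,g_-$ are holomorphic for $|t|<1/\sqrt3$ and must be
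linearly dependent there. However, $g_\pm$ is the only one of them that is
branched at $t=\pm1/\sqrt3$, so neither $g_+$ nor $g_-$ can enter a relation. The
remaining two are nonzero and have no power of $t$ in common. This case is
therefore impossible.

The obstruction just met is that of \cite{M97}: the points $z/w=\pm1/\sqrt3$, like
$w=0$, are the configurations with one particle midway between the others. The
function of \cite{R96} is built from such a terminating series, the single wave
$\phi_1=z^\alpha\bar w^{3-2\alpha}$ with $a=1$.

{\it Suppose next that $c_{-\nu}\ne0$.} We show that decay as $n\to-\infty$ makes
$\kappa$ too small for decay as $n\to+\infty$. The numbers $y_n=c_{-n}$ satisfy
\[
(d'_n+\kappa)\,y_n=U'_ny_{n+2}+V'_ny_{n-2},
\]
where a prime means that $a$ and $b$ are exchanged. Put $v=2n+3a-3b$ and
$h_n=n(v^2-2)-v$. Expanding both sides, one checks that
\begin{equation}\label{h}
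d'_n=h_n+3(n+1)(a+n+1)(n-b)+3(n-1)(a+n)(n-b-1).
\end{equation}
Assume that $h_n+\kappa\ge0$ for all odd $n\ge\nu$. Then, by induction,
\[
\frac{y_{n+2}}{y_n}\ge\frac{n-b}{a+n+2}\qquad(n\ge\nu).
\]
Indeed, $V'_ny_{n-2}/y_n$ is at most the last term of (\ref{h}): for $n=\nu$
because $V'_\nu=0$, and afterwards by the induction hypothesis. So
$U'_ny_{n+2}/y_n$ is at least the middle term, which is the bound stated. This
bound tends to 1, contrary to (\ref{decay}). Consequently
\begin{equation}\label{kap}
-\kappa>h_j\qquad\text{for some odd }j\ge b+1 .
\end{equation}

For the positive half, put $\sigma=3a-b$ and use the identity
\begin{equation}\label{e}
\begin{aligned}
d_n&=e_n+9(n+1)(a-n)(a-n-1)+(n-1)(b+n-1)(b+n),\\
e_n&=3a+1-b\sigma^2+(b-1)(4n+1-\sigma)^2 .
\end{aligned}
\end{equation}
For all $n\ge1$ and all odd $j\ge b+1$,
\begin{equation}\label{sum}
e_n+h_j\ge3a+3 .
\end{equation}
To see this, note that $v=\sigma+2(j-b)$ in $h_j$, and that $\sigma>-b$.
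\begin{itemize}
\item If $\sigma\ge0$, then $v\ge\sigma+2$, so
$h_j\ge(b+1)(\sigma^2+4\sigma+2)-\sigma-2\ge b\sigma^2+2$. Also
$e_n\ge3a+1-b\sigma^2$.
\item If $\sigma<0$ and $b=1$, then $j\ge3$ and $v>3$, so $h_j>18$. Also $e_n>3a$.
\item If $\sigma<0$ and $b\ge2$, then
$h_j=jv^2-2v-|\sigma|-2b\ge-1-|\sigma|-2b$, and
$e_n\ge3a+1-\sigma^2+(b-1)(25+10|\sigma|)$. It remains to use
$\sigma^2+|\sigma|\le10(b-1)|\sigma|$ and $25(b-1)-2b\ge3$.
\end{itemize}
From (\ref{kap}) and (\ref{sum}), $e_n-\kappa>3a+3$ for all $n\ge1$.

Now compare $\rho_n=c_{n+2}/c_n$ with
\[
\tau_n=\frac{3(a-n)(a-n-1)}{(b+n+1)(b+n+2)} .
\]
We claim that $\rho_n>\max(\tau_n,0)$ for all odd $n\ge1$. Given the claim for
smaller indices, $V_nc_{n-2}/c_n$ is at most the last term of $d_n$ in (\ref{e}).
For $n=1$ both vanish. If $V_n<0$, the former is negative. If $V_n>0$, then
$\rho_{n-2}>\tau_{n-2}>0$, and that last term equals $V_n/\tau_{n-2}$. The middle
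term of $d_n$ in (\ref{e}) is $U_n\tau_n$, so (\ref{rec}) gives
\[
U_n\rho_n\ge e_n-\kappa+U_n\tau_n>3a+3+U_n\tau_n .
\]
Thus $\rho_n>\tau_n$. If $\tau_n<0$, then $a-1<n<a$ and
$U_n\tau_n\ge-\frac94(n+1)>-3a-3$, so $\rho_n>0$ in that case too. This proves the
claim. But $\tau_n\to3$, again contrary to (\ref{decay}).

Both cases being impossible, {\it neither $a$ nor $b$ is an integer for a missing
state}. The linear states have $E\in l\pm3\alpha+2\Z$, which meets
$l\pm\alpha+2\Z$ only at $\alpha=\frac12$. This proves (A).

\medskip
For (C) we need the continuity of the spectrum, which was disputed in
\cite{CR92}. Fix $l$ and write $F=e^{i\alpha\theta}u$ on the sphere, with
$\theta=\arg\Delta$ and $u$ symmetric, of angular momentum $l$. The numbers
$\mu(\mu+2)$ are the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the form
\[
Q_\alpha(u)=\int_{r=1}|\nabla u+i\alpha u\nabla\theta|^2 .
\]
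Since $|m|\ge\alpha$ in every partial wave, $\|u\nabla\theta\|^2$ is bounded by an
$\alpha$-dependent multiple of $Q_\alpha(u)+\|u\|^2$. For $0<\alpha<1$ the form
domain is therefore a fixed subspace of $H^1$, and the spectrum is discrete. As
$Q_\alpha$ is polynomial in $\alpha$, it is an analytic family of type (B)
\cite{Kato}. Its eigenvalues are continuous, and the simple ones are analytic.

Let now $\alpha\to\alpha_0\in\{0,1\}$. Functions vanishing near the three collision
circles are dense in $H^1$, so the min-max principle gives
$\limsup\lambda_j(\alpha)\le\lambda_j(\alpha_0)$, the free bosonic or fermionic
value. In the other direction, normalized eigenfunctions of bounded energy are
bounded in $H^1$ away from the circles. They are also bounded in $L^6$, by the
diamagnetic and Sobolev inequalities. A subsequence thus converges in $L^2$ on the
whole sphere, and the energy cannot increase in the limit. The limit, multiplied
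by $e^{i\alpha_0\theta}$, is in $H^1$ because circles are removable for that space.
Applying this to the first $j$ eigenfunctions gives
$\liminf\lambda_j(\alpha)\ge\lambda_j(\alpha_0)$.

Each $\lambda_j$ is thus continuous on $[0,1]$. By (\ref{lin}) and (B), the set of
$\alpha\in(0,1)$ at which it is linear is both closed and open. So $\lambda_j$ is
either always linear, or always missing, simple and analytic.

Along a missing branch, $a$ and $b$ are continuous. They are integers at both
ends, where $F$ is a polynomial, and never in between. Each therefore stays in
one unit interval. Since $a-b$ grows by 1, their total changes are $(1,0)$ or
$(0,-1)$, and $E=2+a+b$ changes by $\varepsilon=1$ or $\varepsilon=-1$,
respectively. The deviation from the chord,
$D=E(\alpha)-E(0)-\varepsilon\alpha$, equals $2[b(\alpha)-b(0)]$ in the first case
and $2[a(\alpha)-a(0)]$ in the second, so it never vanishes on $(0,1)$. The
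confinement of the other parameter reads $0<\alpha+\varepsilon D/2<1$. Hence
\[
\text{either}\quad-2\alpha<\varepsilon D<0\qquad\text{or}\qquad
0<\varepsilon D<2(1-\alpha)
\]
throughout $(0,1)$. These are the two bounds (\ref{tri}), and (C) is proved.

The level considered in \cite{R96}, and assigned there the energy $5-\alpha$, is
the lowest one with $l=-3$. Call it $E_F$. It runs from $E_F(0)=5$ to the
fermionic ground state, $E_F(1)=4$, whose harmonic $F_1=i(z\bar w-w\bar z)$ is real
and vanishes at the collisions. The trial function $u=e^{-i\theta}F_1$ gives
$E_F\le4+O((1-\alpha)^2)$, which fixes the side of the chord. Therefore
\[
3+\alpha<E_F(\alpha)<5-\alpha\qquad(0<\alpha<1),
\]
in agreement with the values $4.70$, $4.42$, $4.20$, $4.05$ found in \cite{MMOR} at
$\alpha=0.2$, $0.4$, $0.6$, $0.8$. Missing levels with $l\ge-2$ have
$E\ge2+3\alpha$, because $q\ge1$. Those with $l\le-4$ have $E(0)\ge6$, hence
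$E>4+\alpha$ by (C). The ground-state energy is thus $\min(2+3\alpha,E_F)$. It
belongs to Wu's state for $\alpha\le\frac12$ and to the missing state for
$\alpha\ge\frac34$.

\medskip
In summary, the linear energies of \cite{R95,R96} cannot be rescued by any other
choice of nonsingular wave function for a missing state, even for a single level
at a single value of $\alpha$. The lines $E\in l\pm\alpha+2\Z$ are barriers that
the missing levels do not touch. They force the average slopes $\pm1$ and bound
every such level from both sides. The argument gives no general rule for the side
of the chord on which a given level lies, and it does not cover more than three
particles.

\end{document}
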